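\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cS}{\mathcal{S}}
\newcommand*{\cZ}{\mathcal{Z}}
\newcommand*{\Al}{\mathrm{Alice}}
\newcommand*{\Bo}{\mathrm{Bob}}
\newcommand*{\Com}{\mathsf{Com}}
\newcommand*{\Gen}{\mathsf{Gen}}
\newcommand*{\Ver}{\mathsf{Ver}}
\newcommand*{\tr}{\operatorname{tr}}
\newcommand*{\ket}[1]{| #1 \rangle}
\newcommand*{\bra}[1]{\langle #1 |}
\newcommand*{\proj}[1]{\ket{#1}\bra{#1}}

\title{The Price of Universal Composability in Quantum Cryptography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How much must two distrustful parties assume in order to run a universally composable (UC) protocol? Some trusted set-up is unavoidable, even with a quantum channel. M\"uller-Quade and Renner left open how weak the additional assumptions can be made. The best answer so far uses a common random string and one-way functions.

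In the first part of this article, we construct constant-round UC commitment and oblivious transfer from shared EPR pairs. The only hardness assumption is the existence of EFI pairs, which is equivalent to the existence of ordinary, non-composable quantum commitments. For any $\delta>0$, a single supply of $\lambda^\delta$ EPR pairs, where $\lambda$ is the security parameter, sustains an unbounded stream of UC commitments.

In the second part, we prove that this hardness assumption is necessary and that $O(\log\lambda)$ EPR pairs never suffice. We also determine the exact assumption needed with a classical common reference string. It is the existence of efficiently verifiable puzzles with quantum solutions. These follow from one-way functions and imply one-way puzzles, which EFI pairs are not known to do.
\end{abstract}

\section{Introduction}

A protocol that is secure in the universal composability (UC) framework~\cite{Canetti01,Unruh10} remains secure inside any application. For mutually distrustful parties, this guarantee has a price. Bit commitment cannot be UC-realized without a trusted set-up, even with computational security~\cite{CF01}. M\"uller-Quade and Renner~\cite{MR09} point out that quantum communication does not remove this obstacle. They pose the resulting trade-off between composability and weak assumptions as an open problem, and suggest studying weak set-ups such as a \emph{common reference string (CRS)}.

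The strongest result in this direction that we know of is due to Grilo, Lin, Song, and Vaikuntanathan~\cite{GLSV21}. They obtain constant-round UC oblivious transfer from a common random string and quantum-secure one-way functions. In quantum cryptography, however, one-way functions appear to be more than is needed~\cite{Kretschmer21}. Commitments that are not required to compose exist if and only if there are \emph{EFI pairs}, i.e., efficiently preparable states that are statistically far apart but computationally indistinguishable~\cite{Yan22,BCQ23}.

We determine exactly which hardness assumption UC commitment requires, for two set-ups. If the parties share EPR pairs, it is the existence of EFI pairs (Theorem~\ref{thm:main}). With this set-up, composability therefore requires no more hardness than commitment itself. If they share a CRS, it is the existence of \emph{verifiable state puzzles} (Theorem~\ref{thm:crs}).

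Section~\ref{sec:epr} contains the construction from EPR pairs. It ends with a continuous stream of commitments, the counterpart for distrustful parties of the key stream of~\cite{MR09}. The second part, consisting of Sections~\ref{sec:necessity} and~\ref{sec:crs}, proves the converse statements and treats the CRS.

\section{Commitments from Shared Entanglement} \label{sec:epr}

\subsection{The Problem in a Nutshell}

The simulator of a UC commitment has two tasks. Facing a corrupted committer, it must \emph{extract} the committed bit. Facing a corrupted receiver, it must \emph{equivocate}, i.e., produce a commitment that it can later open to either value. It cannot rewind the environment. Its only advantage over a real party is that it prepares the set-up.

The known simulation-secure protocols based on EFI pairs~\cite{BCKM21,AQY22,BCQ23} rely on rewinding and have stand-alone security only. Shared EPR pairs have served as a set-up before, with the aim of minimizing interaction, in combination with a random oracle~\cite{ABKK23} or subexponential lattice assumptions~\cite{BKS23}.

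Our starting point is a state of low rank that looks maximally mixed. Bob holds $N$ registers of EPR halves. By teleportation, Alice can place this state in one register of her choice, and Bob cannot tell which. Her message is too short to place it in more than a few. The simulator, who distributes the registers, can place it in all of them. This gives equivocation. We then follow the route of Bartusek, Coladangelo, Khurana, and Ma~\cite{BCKM21} from equivocation to extraction and finally to both, but with steps that need no rewinding.

\subsection{Security Criteria}

\paragraph{The Model.}
We use the quantum UC model of~\cite{Unruh10} for two parties, Alice and Bob, connected by a secure quantum channel. Corruption is static. The real adversary may be taken to be a mere relay, so that the environment $\cZ$ plays the corrupted party itself. It also supplies the inputs and reads the outputs of the honest party. The set-up is available to both parties from the start.

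\emph{Efficient} means quantum polynomial time in the security parameter $\lambda$. Honest parties and efficient simulators are uniform, whereas environments and other attackers may have quantum advice. Protocols are padded so that their messages have a fixed order and length. An honest party stops if it receives a malformed message or if one of its tests fails. All protocols are required to be correct, up to negligible error, when both parties are honest.

The ideal commitment takes a bit $b$ from the committer and tells the receiver that a commitment has been made. When the committer asks for it to be opened, it hands over $b$. The simulator may delay or block these outputs.

\begin{definition}
Let $\pi$ be a protocol, $\cF$ an ideal functionality, and $X$ the corrupted party.
\begin{itemize}
\item We write $\pi\geq_X\cF$ if there is an efficient simulator $\cS$ such that every efficient environment has negligible advantage in distinguishing $\pi$ from $\cF$ combined with $\cS$.
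\item We write $\pi\geq^\infty_X\cF$ if the same holds with no efficiency requirement on either the simulator or the environment.
\end{itemize}
The protocol \emph{UC-realizes} $\cF$ if $\pi\geq_\Al\cF$ and $\pi\geq_\Bo\cF$.
\end{definition}

The relation $\geq_X^\infty$ is only a tool for the proofs. Each relation composes on its own.

\begin{lemma} \label{lem:comp}
Fix $X$ and let $\succeq$ be one of $\geq_X$ and $\geq_X^\infty$. Let $\pi^\cF$ be an efficient protocol that calls polynomially many instances of $\cF$. If $\pi^\cF\succeq\cG$ and $\rho\succeq\cF$, then $\pi^\rho\succeq\cG$.
\end{lemma}

\begin{proof}
This is the usual argument~\cite{Canetti01,Unruh10}. Replace the instances of $\rho$, one at a time, by $\cF$ and its simulator, regarding everything else as part of the environment. Then regard these simulators as part of the environment and replace $\pi^\cF$ by $\cG$ and its simulator. For $\geq_X$, everything moved into the environment is efficient. For $\geq_X^\infty$, it need not be.
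\end{proof}

\begin{definition}
Consider a protocol for one or several commitments from Alice to Bob, compared with the same number of ideal commitments. We call it
\begin{itemize}
\item \emph{equivocal} if it satisfies $\geq_\Bo$ and $\geq^\infty_\Al$;
\item \emph{extractable} if it satisfies $\geq_\Al$ and $\geq^\infty_\Bo$;
\item \emph{hiding} if no efficient environment corrupting Bob can tell the value of a commitment that is designated in advance and never opened, even if it chooses the other values and has them opened at will.
\end{itemize}
For commitments from Bob to Alice, the roles are exchanged.
\end{definition}

An extractable protocol is hiding, because an unopened value never reaches the simulator.

\paragraph{The Hardness Assumption.}
An \emph{EFI pair}~\cite{BCQ23} consists of two efficiently preparable families of states that are computationally indistinguishable and have trace distance at least $1/\mathrm{poly}(\lambda)$. We use it in the following form.

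\begin{lemma} \label{lem:psi}
If EFI pairs exist, there is a pure state $\ket{\psi}_{CR}$, prepared by an efficient unitary circuit, such that $C$ has $m\geq\lambda$ qubits, the marginal $\psi_C$ is computationally indistinguishable from $I/2^m$, and the projector $\Pi$ onto the support of $\psi_C$ satisfies
\begin{align} \label{eq:rank}
  \tr\Pi\leq 2^{m-\lambda}\ .
\end{align}
\end{lemma}

\begin{proof}
Batra~\cite{Batra26}, removing the advice from a result of Cavalar \emph{et al.}~\cite{CCC25}, shows that EFI pairs imply single-copy pseudorandom states. That is, an efficient algorithm maps $r$-bit keys to pure states of $n>r$ qubits whose average $\sigma$ is computationally indistinguishable from $I/2^n$. The rank of $\sigma$ is at most $2^{n-1}$. Take $\psi_C=\sigma^{\otimes\lambda}$, and obtain $\ket\psi$ by running the preparation coherently.
\end{proof}

By undoing the circuit, one can efficiently \emph{test for $\psi$}, i.e., apply the measurement $\{\proj\psi,I-\proj\psi\}$. The measurement $\{\Pi,I-\Pi\}$ is inefficient and appears only in the analysis. We will repeatedly use that
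\begin{align} \label{eq:support}
  \proj{\psi}\leq\Pi\otimes I_R\ ,
\end{align}
which also implies that the two measurements commute.

We can now state the main result.

\begin{theorem} \label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] EFI pairs exist.
\item[(b)] One bit commitment can be UC-realized from polynomially many shared EPR pairs.
\item[(c)] For every $\delta>0$, an unbounded number of commitments in both directions can be UC-realized from a single supply of at most $\lambda^\delta$ EPR pairs.
\end{enumerate}
If these statements hold, then any polynomial number of commitments or oblivious transfers can be UC-realized from $\lambda^\delta$ EPR pairs with a constant number of messages. Under no assumption can a commitment be UC-realized from $O(\log\lambda)$ EPR pairs.
\end{theorem}

Here \emph{unbounded} means that the protocol serves as many requests as the efficient environment makes. By~\cite{Unruh10}, (c) extends from commitments to general classical two-party computation. Clearly, (c) implies (b). In the remainder of this section we assume (a) and prove (c), together with the claim on the number of messages.

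\subsection{An Equivocal Commitment by Teleportation}

\paragraph{Description of the Scheme.}
Let $N$ be the smallest power of two with $N\geq 2m^2$. For each $i\in\{1,\ldots,\lambda\}$ and $j\in\mathbb{Z}_N$, Alice and Bob hold registers $A_{ij}$ and $B_{ij}$ that form $m$ EPR pairs. We write $P_c$ for the Pauli correction that belongs to the teleportation outcome $c\in\{0,1\}^{2m}$. To commit to $b$, they do the following for all $i$ in parallel.
\begin{enumerate}
\item Alice chooses $j_i\in\mathbb{Z}_N$ at random and prepares $\ket\psi_{C_iR_i}$. She applies a Bell measurement to $C_iA_{ij_i}$ and sends the outcome $c_i$.
\item Bob applies $P_{c_i}$ to \emph{each} of the $N$ registers $B_{ij}$. He then sends a random $a_i\in\mathbb{Z}_N$.
\item Alice sends $z_i=j_i+ba_i$.
\end{enumerate}
To open, Alice sends $b$ and $R_1,\ldots,R_\lambda$. For every $i$, Bob sets $j=z_i-ba_i$ and tests $B_{ij}R_i$ for $\psi$. An honest opening is always accepted.\footnote{Steps 2 and 3 are modeled on Naor's commitment~\cite{Naor91}. That scheme can be made equivocal by tampering with a reference string~\cite{DIO98}.}

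\begin{lemma} \label{lem:tel}
This protocol is equivocal.
\end{lemma}

\begin{proof}
\emph{Corrupted Bob.} The simulator chooses the $c_i$ at random and prepares $(P_{c_i}^\dagger\otimes I)\ket\psi_{B_{ij}R_{ij}}$ for all $i$ and $j$. It hands out the $B_{ij}$ as Bob's share of the set-up. When told that Alice has committed, it sends the $c_i$, and it answers the $a_i$ with uniformly random $z_i$. When it learns $b$, it sends $b$ and the registers $R_{ij}$ with $j=z_i-ba_i$.

In the real protocol, Alice's measurement acts only on her own systems and does not depend on $b$. We may therefore assume that it takes place before Bob receives his share. After it, $c_i$ is uniform and independent of $j_i$, and $B_{ij_i}R_i$ is in the state $(P_{c_i}^\dagger\otimes I)\ket\psi$. Every other $B_{ij}$ is maximally mixed, and its partner $A_{ij}$ is never used.

Replace these other registers, one at a time, by $P_{c_i}^\dagger\psi_CP_{c_i}$. The maximally mixed state is invariant under $P_{c_i}$, so Lemma~\ref{lem:psi} shows that an efficient environment cannot notice. Now all $N$ registers of block $i$ are prepared in the same way, and $j_i$ is first used in Step~3. Hence the $z_i$ are uniform and independent of everything that precedes them, and $j_i=z_i-ba_i$. This is exactly the simulation.

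\emph{Corrupted Alice.} The simulator runs the set-up and Bob honestly, with one addition. After the corrections, and before choosing the $a_i$, it measures $\{\Pi,I-\Pi\}$ on every $B_{ij}$. Let $J_i$ be the set of those $j$ for which the outcome is $\Pi$. After Step~3, it submits $b^*=1$ to the ideal commitment if $z_i-a_i\in J_i$ for all $i$, and $b^*=0$ otherwise. If Bob accepts an opening to $b^*$, it opens the ideal commitment.

The added measurements act on registers that never leave Bob, and they commute with his tests. They can thus be postponed to the end and have no effect on the real execution. The simulation is therefore perfect unless Bob accepts a value $b\neq b^*$. By~\eqref{eq:support}, acceptance of $b$ implies $z_i-ba_i\in J_i$ for all $i$. So a failure requires that both $z_i$ and $z_i-a_i$ lie in $J_i$, and hence that
\begin{align} \label{eq:bad}
  a_i\in J_i-J_i\quad\text{for all } i\ .
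\end{align}

We show that the sets $J_i$ are small. Fix $i$, and let $\sigma_c$ be the subnormalized state of Bob's $N$ registers in block $i$, before the corrections, in the event that Alice sends $c_i=c$. Alice cannot change Bob's marginal, so $\sum_c\sigma_c\leq 2^{-mN}I$. In particular, each $\sigma_c$ is at most $2^{-mN}I$. For a set $T\subseteq\mathbb{Z}_N$ of size $m$, \eqref{eq:rank} gives
\begin{align*}
  \Pr[T\subseteq J_i]=\sum_{c\in\{0,1\}^{2m}}\tr\Bigl(\sigma_c\bigotimes_{j\in T}P_c^\dagger\Pi P_c\Bigr)\leq 4^m\,2^{-\lambda m}\ .
\end{align*}
There are at most $N^m$ such sets, so $\Pr[\,|J_i|\geq m\,]\leq(4N2^{-\lambda})^m$. If $|J_i|<m$, then $|J_i-J_i|\leq m^2\leq N/2$. The $a_i$ are chosen independently after the $J_i$ are fixed. The probability of~\eqref{eq:bad} is therefore at most
\begin{align*}
  \lambda\,(4N2^{-\lambda})^m+2^{-\lambda}\ ,
\end{align*}
which is negligible because $N$ is polynomial in $\lambda$.
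\end{proof}

\subsection{From Equivocal to Composable Commitments}

\paragraph{Two Auxiliary Protocols.}
The first is the standard commitment associated with an EFI pair~\cite{Yan22,BCQ23}, which we call \emph{plain}. It uses no set-up. Let $\ket\Phi$ be the state of $m$ EPR pairs. To commit to $0$ or $1$, Alice prepares $\ket\Phi_{CR}$ or $\ket\psi_{CR}$, respectively, and sends $C$. To open, she sends the bit and $R$, and Bob tests for the corresponding state.

\begin{lemma} \label{lem:plain}
Any polynomial number of independent plain commitments is hiding and satisfies $\geq^\infty_\Al$.
\end{lemma}

\begin{proof}
Hiding is immediate from Lemma~\ref{lem:psi}. For the second claim, it suffices to consider one commitment. The simulator plays Bob, measures $\{\Pi,I-\Pi\}$ on $C$, and submits $1$ if and only if the outcome is $\Pi$. Let $\ket{\Phi'}$ be the normalization of $((I-\Pi)\otimes I)\ket\Phi$. By~\eqref{eq:rank}, the projectors onto $\ket\Phi$ and $\ket{\Phi'}$ differ by at most $2^{-\lambda/2}$ in operator norm. Testing for $\Phi'$ instead of $\Phi$ thus changes both the real and the ideal execution negligibly. After this change, the simulator's measurement commutes with both tests, and only the submitted value can be accepted.
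\end{proof}

The second protocol reverses the direction of a commitment. It rests on Unruh's theorem~\cite{Unruh10} about the oblivious transfer of~\cite{BBCS91,DFLSS09}. This theorem states that there is a constant-round quantum protocol which, using polynomially many ideal commitments from Bob to Alice, realizes oblivious transfer with Alice as the sender. Both simulators are efficient, and the error is negligible even for unbounded environments.

\begin{lemma} \label{lem:reverse}
Polynomially many equivocal commitments from Bob to Alice yield any polynomial number of extractable commitments from Alice to Bob, with a constant number of additional messages.
\end{lemma}

\begin{proof}
Recall how oblivious transfer gives commitment. Alice chooses random bits $x_1,\ldots,x_\lambda$ and offers the pairs $(x_j,x_j\oplus b)$. Bob picks a random position $t_j$ in each pair and receives $y_j$. To open, Alice sends $b$ and the $x_j$, and Bob checks that $y_j=x_j\oplus t_jb$.

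Against Bob, the simulator answers with random $y_j$ and later sets $x_j=y_j\oplus t_jb$, choosing $x_j$ at random for transfers not yet collected. This is perfect. Against Alice, it submits the majority of the parities of her pairs. An opening to the other value misrepresents at least $\lambda/2$ pairs, and so passes with probability at most $2^{-\lambda/2}$.

Combine this with Unruh's protocol and run all instances in parallel. Given ideal commitments from Bob to Alice, the result satisfies $\geq_X$ and $\geq_X^\infty$ for both parties $X$. Equivocal commitments from Bob to Alice satisfy $\geq_\Al$ and $\geq^\infty_\Bo$. By Lemma~\ref{lem:comp}, these two relations survive the substitution.
\end{proof}

\paragraph{The Expansion Scheme.}
The next scheme makes any commitment protocol $\Com$ that is hiding simulatable against the receiver. It provides $M$ commitments, for any polynomial $M$, and consumes only $\lambda$ equivocal ones.\footnote{Classical constructions that stretch a few strong commitments~\cite{GIKW14,Brandao16} use a pseudorandom generator, which we do not have. Instead, we let all $M$ commitments share one Naor-type offset $e$.} It starts with a preparation that does not depend on the inputs.
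\begin{enumerate}
\item For $i=1,\ldots,M$, Alice chooses random strings $w_{i,0},w_{i,1}\in\{0,1\}^\lambda$ and commits to them bit by bit with $\Com$. She also commits to a random $u\in\{0,1\}^\lambda$ with the equivocal protocol.
\item When all these commitments are complete, Bob sends a random $v\in\{0,1\}^\lambda$. Alice opens $u$, and both set $e=u\oplus v$.
\end{enumerate}
To make her $i$th commitment, to a bit $b$, Alice sends $z_i=w_{i,b}\oplus be$. To open it, she sends $b$ and opens $w_{i,b}$, and Bob checks this equation. The string $w_{i,1-b}$ is never opened.

\begin{lemma} \label{lem:expand}
\emph{(i)} If $\Com$ is hiding, the expansion scheme satisfies $\geq_\Bo$. \emph{(ii)} If $\Com$ satisfies $\geq_\Al$ or $\geq_\Al^\infty$, the expansion scheme satisfies the same relation.
\end{lemma}

\begin{proof}
(i) Replace the commitments to $u$ by ideal ones, together with their efficient simulator. Then $u$ is not needed until it is opened. We may therefore draw $e$ at the very beginning and set $u=e\oplus v$ once $v$ has arrived. Call this experiment $H_0$. Let $H_k$ differ from it in that
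\begin{align*}
  w_{i,1}=w_{i,0}\oplus e\quad\text{for all } i\leq k\ .
\end{align*}
In $H_M$, we have $z_i=w_{i,0}$ whatever the value of $b$, and both openings are available. Thus $H_M$ can be run by an efficient simulator that learns each bit only when it is opened.

It remains to compare $H_{k-1}$ and $H_k$. Let $b_k$ be the $k$th input bit chosen by the environment, with $b_k=0$ if it never supplies one. Fix $g\in\{0,1\}$ and consider the event that $\cZ$ outputs $1$ and $b_k=g$. To decide this event, we may stop as soon as $b_k\neq g$ becomes known. In both stopped experiments, $w_{k,g}$ is uniform and independent of $e$ and the other pairs. The experiments differ only in $w_{k,1-g}$, which is fresh in one and equal to $w_{k,g}\oplus e$ in the other. This string enters only as the content of commitments that are never opened. Since $\Com$ is hiding, the event has the same probability in both experiments, up to a negligible amount. Summing over $g$ and $k$ proves the claim.

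(ii) By Lemma~\ref{lem:comp}, it is enough to treat ideal $\Com$ and to give an efficient simulator that works against all environments. The simulator runs Bob honestly, including the equivocal protocol and its set-up. It also plays the ideal $\Com$, and so learns all $w_{i,0}$ and $w_{i,1}$. On receiving $z_i$, it submits $1$ if $z_i=w_{i,1}\oplus e$, and $0$ otherwise. It opens when Bob accepts the submitted value. Bob can accept the other value only if
\begin{align} \label{eq:collision}
  e=w_{i,0}\oplus w_{i,1}\quad\text{for some } i\ .
\end{align}

To bound the probability of~\eqref{eq:collision}, replace the commitments to $u$ by ideal ones and their inefficient simulator. This changes the probability negligibly, since they satisfy $\geq_\Al^\infty$. Now $u$ and all the strings $w_{i,0},w_{i,1}$ are fixed before $v$ is drawn, so the probability is at most $M2^{-\lambda}$. The inefficient simulator is used only for this estimate and is not part of the simulation.
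\end{proof}

\paragraph{Putting the Pieces Together.}
We now apply the expansion scheme twice.

\begin{lemma} \label{lem:grow}
For every polynomial $M$, one can UC-realize $M$ commitments in each direction from $2\lambda$ equivocal commitments in each direction. The preparation takes a constant number of messages. Afterwards, committing and opening take one classical message each.
\end{lemma}

\begin{proof}
We construct the commitments from Alice to Bob, using $\lambda$ equivocal commitments in each direction. The other half is symmetric.

First, run the expansion scheme from Bob to Alice with plain commitments as $\Com$. By Lemmas~\ref{lem:plain} and~\ref{lem:expand}, this turns $\lambda$ equivocal commitments from Bob into any polynomial number of them. Second, use Lemma~\ref{lem:reverse} to obtain $2M\lambda$ extractable commitments from Alice to Bob. Third, run the expansion scheme from Alice to Bob with these as $\Com$. They are hiding and satisfy $\geq_\Al$, so by Lemma~\ref{lem:expand} the result satisfies both $\geq_\Bo$ and $\geq_\Al$.

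In each stage, all instances run in parallel. A final commitment consists of the string $z_i$, and its opening consists of $b$ and the classical opening messages of Lemma~\ref{lem:reverse}.
\end{proof}

Together with Lemma~\ref{lem:tel}, this gives $M$ UC commitments in each direction, in a constant number of messages, from
\begin{align} \label{eq:count}
  q=4\lambda\cdot\lambda Nm<16\lambda^2m^3
\end{align}
EPR pairs. This number does not depend on $M$. Unruh's protocol then gives constant-round UC oblivious transfer.

\subsection{Application: Generating a Continuous Commitment Stream} \label{sec:stream}

\paragraph{Description of the Scheme.}
In the key stream of~\cite{MR09}, each round of key distribution sets aside part of its output to authenticate the next round. Commitments can be grown in the same way. Fix a polynomial $\ell\geq1$. Every round runs the protocol of Lemma~\ref{lem:grow} with $M=2\lambda+\ell$. In each direction, $\ell$ commitments are released to the application and $2\lambda$ are kept for the next round. The first round is fed by the teleportation scheme, and later rounds are started on demand. No EPR pairs from the set-up are needed after the first round.

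\paragraph{Security Analysis.}
Ideal commitments are trivially equivocal. Hence each later round UC-realizes its $2\lambda+\ell$ commitments per direction, given ideal versions of the $2\lambda$ that it receives. We replace the rounds by their ideal versions in chronological order, as in Lemma~\ref{lem:comp}.

All rounds after the first have the same simulator, which does a fixed polynomial amount of work. The overall simulator starts one copy of it for each round that is begun, and these copies run side by side. For $T$ rounds, its running time is therefore $T\cdot\mathrm{poly}(\lambda)$. An efficient environment causes only polynomially many rounds. If it had non-negligible advantage, a hybrid argument would give an efficient environment with non-negligible advantage against a single round.

Finally, choose $d$ such that the number~\eqref{eq:count} is at most $\lambda^d$ for large $\lambda$, and run everything with security parameter $\lfloor\lambda^{\delta/d}\rfloor$. This does not change which functions are polynomial or negligible, and it uses at most $\lambda^\delta$ EPR pairs. The positive part of Theorem~\ref{thm:main} is proved.

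\section{Necessity of the Assumptions} \label{sec:necessity}

Let $\pi$ be any protocol that UC-realizes a commitment, and let $\cS$ be its simulator against Alice. As in~\cite{CF01}, we use two consequences of the definition.

\medskip\noindent
\emph{Concealment:} Before the opening, an efficient corrupted Bob guesses a random committed bit with probability at most $1/2$ plus a negligible amount. In the ideal model, he has no information about it.

\medskip\noindent
\emph{Extraction:} Suppose that the environment obtains Alice's share of the set-up from $\cS$ and then commits honestly to $b$. Then $\cS$ submits $b$ by the end of the commit phase, except with negligible probability. Otherwise, the environment would distinguish the two models by checking that Bob reports a commitment and, after an honest opening, outputs $b$.

\medskip
We also need an elementary inequality. If $0\leq Q\leq I$ and $\bra\phi Q\ket\phi\geq1-\nu$, then every state $\sigma$ satisfies
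\begin{align} \label{eq:overlap}
  \bra\phi\sigma\ket\phi\leq2\tr(Q\sigma)+2\nu\ .
\end{align}
Indeed, $\|\sigma^{1/2}Q\ket\phi\|^2\leq\tr(Q\sigma)$ and $\|\sigma^{1/2}(I-Q)\ket\phi\|^2\leq\nu$.

\subsection{EFI Pairs Are Necessary}

We show that (b) implies (a). For commitments without set-up, this is known~\cite{Yan22,BCQ23}. The following argument uses the duality between hiding and binding of Hhan, Morimae, and Yamakawa~\cite{HMY23}. The only property of the set-up that it needs is that EPR pairs form an efficiently preparable pure state.

Purify both honest parties, letting each keep its workspace and a copy of every classical message. Let $\ket{\phi_b}_{AB}$ be their joint state after a commitment to $b$, where $A$ includes the input bit. Let $\beta_b$ be its marginal on $B$. The purified Bob is an efficient corrupted Bob, so $\beta_0$ and $\beta_1$ are computationally indistinguishable by concealment.

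Running the purified protocol on the input $\ket\pm$ prepares $(\ket{\phi_0}\pm\ket{\phi_1})/\sqrt2$. Let $\alpha_\pm$ be the marginal of this state on $A$. We claim that
\begin{align} \label{eq:efi}
  \beta_0\otimes\alpha_+\quad\text{and}\quad\beta_1\otimes\alpha_-
\end{align}
form an EFI pair.

\paragraph{Statistical Distance.}
We have $\alpha_+-\alpha_-=K+K^\dagger$, where $K=\tr_B\ket{\phi_0}\bra{\phi_1}$. This operator is block off-diagonal with respect to the input bit. By Uhlmann's theorem and the Fuchs--van de Graaf inequality,
\begin{align*}
  \tfrac12\|\alpha_+-\alpha_-\|_1=\|K\|_1=\bigl\|\sqrt{\beta_0}\sqrt{\beta_1}\bigr\|_1\geq1-\tfrac12\|\beta_0-\beta_1\|_1\ .
\end{align*}
For every $\lambda$, one of the two factors in~\eqref{eq:efi} therefore has trace distance at least $1/2$.

\paragraph{Indistinguishability.}
It remains to treat $\alpha_\pm$. Write an efficient distinguisher as a projector $P$ acting on $A$ and on an auxiliary state $\ket\omega$, which contains its advice. The reflection $U=2P-I$ is efficient, and the advantage of the distinguisher is
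\begin{align} \label{eq:adv}
  \bigl|\operatorname{Re}\bra{\phi_1,\omega}U\ket{\phi_0,\omega}\bigr|\ .
\end{align}
Let a corrupted Alice commit to $0$ with the purified program, apply $U$, and then run the honest opening program. By extraction, Bob outputs $1$ with negligible probability in the ideal model, and hence also in the real one.

Let $Q$ be the measurement operator on $AB$ for the event that the opening phase ends with output $1$, and let $\sigma$ be the state of $AB$ after $U$. We have just seen that $\tr(Q\sigma)$ is negligible. By correctness, so is $1-\bra{\phi_1}Q\ket{\phi_1}$. The square of~\eqref{eq:adv} is at most $\bra{\phi_1}\sigma\ket{\phi_1}$, which is negligible by~\eqref{eq:overlap}. This proves the claim.

\subsection{An Explicit Attack on Small Set-Ups}

Suppose that $\pi$ uses $q$ EPR pairs. We adapt the attack of~\cite{CF01}, in which Bob runs the simulator himself.

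Bob starts $\cS$ and asks it for Alice's share of the set-up. He applies a Bell measurement to the $q$ qubits he obtains and his own EPR halves. With probability $4^{-q}$, the outcome requires no correction. In this case the share produced by $\cS$ has been teleported to the real Alice, together with its correlations with the memory of $\cS$. Bob then relays all messages between Alice and $\cS$, and outputs the bit that $\cS$ submits. For any other outcome, he guesses at random.

By extraction, he is right with probability at least $1/2+4^{-q}(1/2-\nu)$ for a negligible $\nu$. Concealment forces $4^{-q}$ to be negligible, so $q=\omega(\log\lambda)$. This completes the proof of Theorem~\ref{thm:main}.

\section{The Common Reference String Model} \label{sec:crs}

We now turn to the set-up suggested in~\cite{MR09}. Both parties receive the same classical string, drawn by an efficient quantum algorithm. The relevant assumption is an efficiently verifiable version of the \emph{state puzzles} of Khurana and Tomer~\cite{KT25}, which were studied independently by Qian, Raizes, and Zhandry~\cite{QRZ25}.

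\begin{definition}
A \emph{verifiable state puzzle} consists of efficient algorithms $\Gen$ and $\Ver$. The first outputs a classical string $s$ and a quantum state $\tau$, such that $\Ver(s,\tau)$ accepts except with negligible probability. An efficient attacker who is given only $s$ makes $\Ver$ accept with at most negligible probability.
\end{definition}

A quantum-secure one-way function gives such a puzzle, with a preimage as $\tau$. So does public-key quantum money with classical serial numbers, with a banknote as $\tau$.

\begin{theorem} \label{thm:crs}
A bit commitment can be UC-realized from a CRS if and only if verifiable state puzzles exist. In this case, a single CRS suffices for an unbounded number of commitments.
\end{theorem}

\subsection{Puzzles Are Necessary}

Let $\cS$ be the simulator against Alice. The algorithm $\Gen$ runs $\cS$ until it outputs the reference string $s$, and takes the memory of $\cS$ as $\tau$. The algorithm $\Ver(s,\tau)$ chooses a random bit $b$ and runs the honest Alice, with string $s$ and input $b$, against $\cS$ resumed from $\tau$. It accepts if $\cS$ submits $b$ during the commit phase, within its usual running time. By extraction, honestly generated pairs are accepted except with negligible probability.

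Suppose that an efficient attacker, given $s$, makes $\Ver$ accept with probability $p$. Running the attacker followed by $\Ver$ is an efficient test of $s$, and the simulated string is indistinguishable from the real CRS. Hence the test also accepts the real CRS with probability $p$, up to a negligible amount. But this experiment is an execution of the real protocol, in which a corrupted Bob runs the attacker, resumes $\cS$, and guesses Alice's bit. By concealment, $p\leq3/4$ for large $\lambda$.

Now take $\lambda$ independent puzzles and require all of them to be solved. Bostanci, Qian, Spooner, and Yuen~\cite{BQSY24} prove that if efficient attackers win a game of at most three messages against an efficient challenger with probability at most $\gamma$, then they win its $k$-fold parallel repetition with probability at most $\gamma^k$ plus a negligible amount. The repeated puzzle therefore satisfies the definition.

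\subsection{Puzzles Are Sufficient}

\paragraph{Stand-Alone Computation.}
Purify $\Gen$ to a state $\sum_s\sqrt{p_s}\ket s\ket{\psi_s}$. By~\eqref{eq:overlap}, with $Q$ the acceptance operator of $\Ver(s,\cdot)$, no efficient attacker given $s$ can produce a state with non-negligible average overlap with $\ket{\psi_s}$. This is the definition of a state puzzle. State puzzles imply quantum commitments~\cite{KT25,QRZ25}, and hence EFI pairs~\cite{BCQ23}.

EFI pairs in turn give stand-alone secure two-party computation~\cite{BCQ23}, building on~\cite{BCKM21,AQY22,DNS12}. Precisely, every efficient map $G$ with quantum inputs and classical outputs has a protocol without set-up that has the following property.\footnote{The result is stated in~\cite{BCQ23} for maps with one recipient. Classical outputs for both parties reduce to this case in the usual way. The second party supplies one-time keys, and its output is encrypted and authenticated with them and then forwarded by the first party.} For every efficient corrupted party, there is an efficient \emph{stand-alone simulator} that calls $G$ once and may block the honest party's output. For every initial state, the real and the simulated final states are computationally indistinguishable, jointly with the honest output and any reference system.

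\paragraph{Description of the Scheme.}
We use the puzzles as trapdoors, following a classical idea of Lin, Pass, and Venkitasubramaniam~\cite{LPV09}. The CRS consists of two independent puzzles $(s_A,s_B)$. To commit to $b$, the parties evaluate the following map $G$.
\begin{enumerate}
\item Alice inputs $b$ and a register $T_A$, and Bob inputs a register $T_B$. Both also input the CRS, and $G$ aborts if the copies differ.
\item $G$ chooses random strings $k_0,k_1\in\{0,1\}^\lambda$.
\item Alice receives $k_b$. If $\Ver(s_A,T_A)$ accepts, she also receives $k_{1-b}$.
\item Bob receives $k_0$ and $k_1$. If $\Ver(s_B,T_B)$ accepts, he also receives $b$.
\end{enumerate}
An honest party inputs a special symbol $\perp$ as its register, which always counts as rejected. To open, Alice sends $(b,k_b)$ and Bob compares.

\paragraph{Security Analysis.}
Both UC simulators generate the CRS honestly. They keep the solution to the honest party's puzzle and discard the other one. Against Alice, the simulator runs Bob's program with $T_B=\tau_B$, learns $b$, and submits it. It opens the ideal commitment when it receives $(b,k_b)$. Against Bob, it runs Alice's program with $b=0$ and $T_A=\tau_A$. It learns both strings and can later open to either value. Neither simulator rewinds.

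Fix an efficient environment. During the evaluation of $G$, it sees nothing of the honest party but protocol messages. This part of the environment is thus an efficient stand-alone attacker, and the remaining part is a distinguisher acting on the final state. In both the real and the ideal model, we may therefore replace the evaluation by a call to $G$ made by the same stand-alone simulator. This changes each experiment negligibly.

The two resulting experiments are efficient and never use the solution to the corrupted party's puzzle. So the register input by the corrupted party is rejected, except with negligible probability. Likewise, the solution kept by the UC simulator is accepted, except with negligible probability.

Outside these events, a corrupted Bob receives only $(k_0,k_1)$ and later $(b,k_b)$, in both experiments. A corrupted Alice receives only $k_b$, in both experiments, and these differ only if she guesses $k_{1-b}$. This has probability $2^{-\lambda}$. Hence the scheme UC-realizes a commitment.

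Finally, a CRS made of $4\lambda$ independent copies provides the commitments that start the stream of Section~\ref{sec:stream}. This proves Theorem~\ref{thm:crs}.

\paragraph{Discussion.}
State puzzles are equivalent to \emph{one-way puzzles}~\cite{KT25}, which cannot exist if $\mathsf{BQP}=\mathsf{PP}$~\cite{CGGHLP25}. By Theorem~\ref{thm:crs}, UC commitment from a classical CRS is then impossible as well, whatever quantum communication the protocol uses. No such consequence is known for EFI pairs, and oracle evidence that they do not imply one-way puzzles is given in~\cite{Mantri26}. In particular, replacing the EPR pairs in Theorem~\ref{thm:main} by a classical string would prove that EFI pairs imply one-way puzzles.

\section{Conclusions}

We have determined the hardness needed for universally composable commitment, and thereby for general two-party computation, under two set-up assumptions. With shared EPR pairs, it is the same as for commitments that do not compose. The protocol has a constant number of rounds, and one small supply of entanglement serves an unbounded number of commitments. With a classical reference string, verifiable state puzzles are necessary and sufficient.

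Several questions remain. Our CRS protocol weakens the assumption of~\cite{GLSV21} as far as possible, but, unlike theirs, it uses a structured string and does not have a constant number of rounds. For entanglement, the number of EPR pairs needed lies between $\omega(\log\lambda)$ and $\lambda^\delta$, and we have assumed that the pairs are perfect. It would be useful to know which noisy states can take their place. Finally, we have considered static corruption only, and we have not addressed the related trade-off that~\cite{MR09} observe in the bounded quantum storage model.

\end{document}
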